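\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Stokes phenomenon for deformations of P1]{Quasi-linear Stokes phenomenon for non-integrable deformations of the first Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit asymptotic formulas are found for the Stokes multiplier of a two-parameter, generically non-integrable family of equations containing the first Painlev\'e equation. They show that the entire function of Hone, Joshi and Kitaev has order $1/4$ and type $\pi$, and that all but finitely many of its zeros are negative and simple. They also show that the formal solution of $y_{xx}=6y^2-x^\mu$ converges for an infinite sequence of exponents $\mu$ accumulating at $-4$. For $\mu\ge-3$ it converges only if $\mu=0,2,8$.
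\end{abstract}

\maketitle

\section{Introduction}

The perturbed first Painlev\'e equation
\begin{equation}\label{PP}
y_{xx}=6y^2-x^\mu,\qquad m:=\mu+4>0,
\end{equation}
goes back to Boutroux \cite{Bou}. For $\mu=1$ it is the first Painlev\'e equation $P_1$, with the sign of $x$ reversed. For $\mu\ne0,1$ its movable singularities carry logarithms, so the Painlev\'e property is lost \cite{Jos,OD}.

Equation \eqref{PP} has a formal solution $y=\sqrt{x^\mu/6}\,\sum_{n\ge0}a_nx^{-mn/2}$ with $a_0=1$. Two distinguished actual solutions have this expansion, one on each side of the positive axis, and they differ by an exponentially small term. This is the quasi-linear Stokes phenomenon. The amplitude of that term, the Stokes multiplier, also governs the growth of $a_n$.

We embed \eqref{PP} in the family
\begin{equation}\label{F}
F_{tt}+\frac{1-2\beta}{t}F_t=\frac12(F^2-1)+\frac{32\alpha}{t^4},\qquad \alpha,\beta\in\mathbb C,
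\end{equation}
by the substitution
\begin{equation}\label{sub}
\begin{gathered}
y=\sqrt{\frac{x^\mu}{6}}\Bigl(F+\frac{4\mu(\mu-2)}{m^2t^2}\Bigr),\qquad t=\frac4m(24x^m)^{1/4},\\
\alpha=\frac{\mu(\mu-2)(\mu-8)(\mu+6)}{4m^4},\qquad \beta=\frac{10}m-2 .
\end{gathered}
\end{equation}
The formal solution of \eqref{F} is
\begin{equation}\label{rec}
\begin{gathered}
F=1-2\sum_{n\ge2}f_n\,(2/t)^{2n},\\
f_2=\alpha,\qquad f_{n+1}=n(n+\beta)f_n+\sum_{j=2}^{n-1}f_jf_{n+1-j}.
\end{gathered}
\end{equation}
We write $S(\alpha,\beta)$ for its Stokes multiplier, normalized in \eqref{Sdef} below, and $s(\mu)$ for the restriction of $S$ to the curve \eqref{sub}.

Equation $P_1$ is the single point $(\alpha,\beta)=(49/2500,0)$. Its multiplier was computed by Takei \cite{Tak} using exact WKB analysis. Kapaev \cite{Kap} proved the formula by the Riemann--Hilbert method and deduced the coefficient asymptotics. Later work gave a proof without the linear problem \cite{CCH}, and treated the higher instanton sectors and the two-parameter transseries \cite{GIKM,BSSV,IM,IT}. All these evaluations rest on the integrability of $P_1$.

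Much less is known for the rest of the family. General theory \cite{Cos} provides the multiplier but not its value. The recurrence \eqref{rec} with $\beta=0$ was studied by Joshi and Kitaev \cite{JK} and by Hone, Joshi and Kitaev \cite{HJK}; see also \cite{BOGRW}. The limit
\begin{equation}\label{Pdef}
P(\alpha,\beta)=\lim_{n\to\infty}\frac{f_n}{\Gamma(n)\Gamma(n+\beta)}
\end{equation}
is, for $\beta=0$ and up to normalization, the entire function of \cite{HJK}. For \eqref{PP}, Olde Daalhuis \cite{OD} described the transseries and computed the multiplier numerically at particular exponents. For other non-integrable equations, a Stokes constant was bounded rigorously in \cite{CCK}, and the zeros of a parameter-dependent Stokes constant were studied numerically in \cite{BGLP}. We know of no earlier asymptotic formula for $P$ or for $s$.

Here we find such formulas. The first (Theorem~\ref{thA} and Corollary~\ref{corP}) is
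\begin{equation}\label{mainA}
P(-4\xi^4,\beta)=\frac{\sqrt3}{2\pi^2}(2\xi)^{-\beta}e^{\pi\xi}
\Bigl\{\cos\pi\bigl(\xi-\tfrac\beta4\bigr)+O\bigl(|\xi|^{-4/5}e^{\pi|\Im\xi|}\bigr)\Bigr\}
\end{equation}
as $\xi\to\infty$ with $|\arg\xi|\le\pi/4$. It covers every direction in the $\alpha$-plane. The second (Theorem~\ref{thB}) is
\begin{equation}\label{mainB}
s(\mu)=50\sqrt{10}\,\Bigl(\frac m4\Bigr)^{\frac{10}m-\frac52}\Bigl(\frac{e^{10}}{2^83^9}\Bigr)^{\frac1m}\Bigl\{\cos\frac\pi m+o(1)\Bigr\},\qquad m\to+0.
\end{equation}
In particular, the Stokes phenomenon for \eqref{PP} disappears at infinitely many exponents, and at these exponents the formal series converges. We also determine the sign of $s(\mu)$ for every $\mu\ge-3$ (Theorem~\ref{thC}).

The method is complex matching, in the tradition of \cite{KS,HM,BS}. We insert a third solution between the two distinguished ones. This splits the jump into two parts, each created at one complex turning point. For \eqref{mainA} the local model is $P_1$ itself, as one expects from \cite{Hab,KT}, and Kapaev's theorem supplies the constant. For \eqref{mainB} the local model is a Riccati equation. A single factorization of the linearized equation gives the solutions in both limits.

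Section~\ref{sec2} constructs the solutions and evaluates the jump. Section~\ref{sec3} translates the results into statements on the coefficients.

\section{Connection problem for the deformed equation}\label{sec2}

We begin with facts at fixed parameters. They are standard \cite{Cos}, and we recall the proof to fix the normalization.

\begin{prop}\label{fixed}
Equation \eqref{F} has a solution $F^+$ with the asymptotic expansion \eqref{rec} in closed subsectors of $-\frac\pi2<\arg t<\frac{3\pi}2$. It is the only solution which is $1+O(t^{-2})$ in an open sector containing $\arg t=\frac\pi2$. With $F^-(t)=F^+(e^{i\pi}t)$,
\begin{equation}\label{Sdef}
F^+-F^-=iS(\alpha,\beta)\,t^{\beta-1/2}e^{-t}\bigl(1+O(t^{-1})\bigr)
\end{equation}
in closed subsectors of $|\arg t|<\frac\pi2$. The estimates are locally uniform in $(\alpha,\beta)$. The function $S$ is entire, and it is real for real $\alpha,\beta$.
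\end{prop}

\begin{proof}
Let $d=e^{i\theta}$ with $|\theta|<\pi/2$. On the half-plane $\Im(t/d)>R\ge1$, the operator
\[
\mathcal Gh(t)=-\frac d2\int_{\mathbb R}e^{-|r|d}h(t+rd)\,dr
\]
inverts $\partial_t^2-1$. Both $\mathcal G$ and $\partial_t\mathcal G$ are bounded in the norm $\sup|t|^{2N}|h|$, uniformly in $R$. Put $F=F_N+h$, where $F_N$ consists of the terms of \eqref{rec} with $n<N$. Then
\[
h_{tt}-h=-(1-2\beta)h_t/t+(F_N-1)h+\tfrac12h^2+O(t^{-2N}).
\]
For large $R$ this is solved by contraction, with $h=O(t^{-2N})$ holomorphic in $(\alpha,\beta)$.

The difference $D$ of two solutions of the form $1+O(t^{-2})$ satisfies
\begin{equation}\label{lin}
D_{tt}+(1-2\beta)D_t/t=\bigl(1+O(t^{-2})\bigr)D .
\end{equation}
This equation has solutions $t^{\beta-1/2}e^{\mp t}(1+O(t^{-1}))$, see \cite[Ch.~6]{Olv}. No non-trivial combination of them is bounded in a sector containing $\arg t=\pi/2$. This proves uniqueness, and shows that the solutions constructed for different $\theta$ and $N$ continue one another.

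In a sector or half-strip along which $\Re t\to+\infty$, every bounded solution of \eqref{lin} is a multiple of the decaying one. This gives \eqref{Sdef}, and $S$ is entire as a locally uniform limit of holomorphic functions. For real parameters $F^-(t)=\overline{F^+(\bar t)}$, so $S$ is real.
\end{proof}

We shall use the following result \cite[Corollary~2.4]{Kap}, rewritten by means of \eqref{sub}. For $\mu=1$, the functions $u_I^\pm=F^\pm-1-\frac4{25}t^{-2}$ solve
\begin{equation}\label{P1}
u_{tt}+\frac{u_t}{t}-\frac{4}{25t^2}(1+u)=u+\frac12u^2,
\end{equation}
and
\begin{equation}\label{Kapaev}
u_I^+-u_I^-\sim i\sqrt{\frac6{5\pi}}\;t^{-1/2}e^{-t},\qquad t\to+\infty .
\end{equation}

\subsection{Auxiliary solutions for large parameters}

The function $V=t^2F-4(1+\beta)$ satisfies
\begin{equation}\label{V}
\begin{gathered}
(t\partial_t)^2V-\gamma\,t\partial_tV=\tfrac12(V^2-t^4-\lambda),\\
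\gamma=2\beta+4,\qquad \lambda=16(1+\beta)^2-64\alpha .
\end{gathered}
\end{equation}
We write $\lambda=\eps^{-4}$ and consider two regimes.
\begin{itemize}
\item[(A)] $\beta$ stays in a compact set, and $\eps\to0$ with $|\arg\eps|\le\pi/3$.
\item[(B)] $\alpha,\beta$ are given by \eqref{sub}, and $m\to0$ with $\Re m>0$, $|\Im(1/m)|\le1$. Here $\gamma=20/m$ and $\lambda=96^2/m^4$. Thus $\eps=m/\sqrt{96}$, $\arg\eps\to0$, and $\gamma\eps=\kappa:=5/\sqrt6$.
\end{itemize}
Constants $c,C>0$, and those implied by $O$ and $\asymp$, are independent of $\eps$ and $\beta$ unless $\eps$ is said to be fixed.

Put
\[
\tau=\eps t,\qquad g=(1+\tau^4)^{1/4},\qquad \varphi=\int g\,\frac{d\tau}{\tau},\qquad z=\frac\varphi\eps .
\]
The $\tau$-plane is cut along the four segments joining $0$ to the roots of $\tau^4=-1$. We normalize by $g\sim\tau$ and $\varphi=\tau+O(\tau^{-3})$ at infinity. Note that $dg/d\varphi=1-g^{-4}$. From now on a prime denotes $d/dz$. The substitution $V=\eps^{-2}g^2(1+u)$ turns \eqref{V} into
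\begin{equation}\label{u}
u''+(5\omega-k)u'+b(1+u)=u+\tfrac12u^2,
\end{equation}
where
\[
\omega=\frac{g'}g=\eps(g^{-1}-g^{-5}),\qquad k=\frac{\gamma\eps}{g},\qquad b=2\omega'+6\omega^2-2k\omega .
\]

We need the geometry of the map $\varphi$. It commutes with conjugation and with multiplication by $i$. On the sector $|\arg\tau|<\pi/4$ we have $|\arg g|<\pi/4$, and $\varphi$ is a Schwarz--Christoffel map in the variable $\tau^2$. Along the side $\arg\tau=\pi/4$, the argument of $d\varphi$ is $0$ for $|\tau|<1$ and $\pi/4$ for $|\tau|>1$. As $\tau\to0$ in the sector, $\varphi-\log\tau$ tends to a real constant. Hence, for $\tau_0=e^{i\pi/4}$, the point $\varphi(\tau_0)$ has imaginary part $\pi/4$, and by symmetry it lies on the diagonal. So the sector is mapped conformally onto the polygon $\Pi$ bounded by the rays
\[
\varphi_\pm-\mathbb R_+,\qquad \varphi_\pm+e^{\pm i\pi/4}\mathbb R_+,\qquad\text{where }\varphi_\pm=\tfrac\pi4(1\pm i).
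\]

The four rotated copies of $\Pi$ make $\tau$ and $g$ holomorphic functions of $\varphi$ outside the square $|\Re\varphi|,|\Im\varphi|\le\pi/4$. We use this branch on the half-planes $H_\pm=\{\pm\Im\varphi\ge\pi/4\}$. On the strip $H_0=\{|\Im\varphi|\le\pi/4\}$ we use the branch given by $\Pi$. The branches agree along the rays $\varphi_\pm+\mathbb R_+$. The zeros of $g$, called turning points, are $\varphi_\pm$ in $H_0$ and the corners of the square in $H_\pm$. Near $\varphi_+$,
\begin{equation}\label{local}
\varphi-\varphi_+=-\tfrac15g^5\bigl(1+O(g^4)\bigr),\qquad \arg g=\tfrac15\bigl(\arg(\varphi-\varphi_+)+\pi\bigr)+o(1).
\end{equation}
Here $\arg(\varphi-\varphi_+)$ ranges over $[0,\pi]$ in $H_+$ and over $[-\pi,0]$ in $H_0$.

The map $q\mapsto q^{-1}-q$ takes the right half-plane conformally onto the plane cut along $\pm i[2,\infty)$. For $k$ off these cuts, define $q$ by
\[
q^{-1}-q=k,\qquad \Re q>0 .
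\]

\begin{lemma}\label{angle}
In regime \textup{(B)}, $q$ is defined on $H_0$ and $H_\pm$ away from the turning points. There is $\delta\in(0,\frac1{10})$ such that $|\arg q|\le\frac\pi2-3\delta$ on these sets.
\end{lemma}

\begin{proof}
Here $k=\kappa/g$ depends on $\varphi$ only. On $H_0$ we have $|\arg g|\le\pi/4$. On $H_\pm$ the non-zero value $g$ is purely imaginary only if $\tau$ is. For $\tau>0$,
\[
\varphi(\tau)=\tau-\int_\tau^\infty\bigl((1+r^{-4})^{1/4}-1\bigr)dr<\tau .
\]
By rotation, $|\tau|>\pi/4$ at the imaginary points of $H_\pm$. There
\[
|g|^4>1+(\pi/4)^4>\tfrac{625}{576}=(\kappa/2)^4,
\]
so $|k|<2$. Thus $k$ avoids the cuts.

At $\varphi_+$ we have $q\sim g/\kappa$, so \eqref{local} gives $|\arg q|\le2\pi/5+o(1)$. The other turning points follow by conjugation and by the symmetry $\varphi\mapsto-\bar\varphi$, $q\mapsto1/\bar q$ of $H_\pm$. Finally, $k\to0$ as $\tau\to\infty$, and $k\to\kappa$ at the left end of $H_0$. Compactness completes the proof.
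\end{proof}

Let $R$ be a large constant. Put $r=R|\eps|$ in regime (A) and $r=R|\eps|^{5/6}$ in regime (B), and let
\[
\chi(X)=\max\bigl\{r-\delta\max(X-\tfrac\pi4,0),\,-\tfrac12\bigr\}.
\]
Define the domains
\[
\D_\pm=\{\pm\Im\varphi>\tfrac\pi4+\chi(\Re\varphi)\},\qquad
\D_0=\{|\Im\varphi|<\tfrac\pi4-\chi(\Re\varphi)\}\subset\Pi .
\]
They stay at distance at least $r/2$ from their turning points. The ray
\[
L=\varphi_++(r/\delta,\infty)
\]
lies in $\D_+\cap\D_0$.

The domains are foliated by \emph{admissible curves}. In $\D_\pm$ these are the vertical translates of the boundary. In $\D_0$ they are the curves $\Im\varphi=\theta(\frac\pi4-\chi(\Re\varphi))$, $|\theta|<1$. All have slope at most $\delta$, and we orient them to the right. In regime (A) we have $k=O(|\eps|^{4/5})$ on the domains, so $q$ is close to $1$. Together with Lemma~\ref{angle} this shows that, in both regimes and for small $\eps$,
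\begin{equation}\label{prog}
\Re(q^{\pm1}dz)\ge c\,|q|^{\pm1}|dz|\quad\text{along admissible curves.}
\end{equation}

Introduce the weights
\[
\nu=|\eps|(|g|^{-1}+|g|^{-5}),\qquad K=1+|k|,\qquad \eta=K\nu .
\]
At distance $\ell\le1$ from a turning point, $\eta\asymp|\eps|/\ell$ in regime (A) and $\eta\asymp|\eps|\ell^{-6/5}$ in regime (B). Elsewhere $\eta=O(\eps)$, and $\eta\asymp|\eps/\varphi|$ as $\tau\to\infty$. Hence $\eta\le C/R$ on all three domains. Directly from the definitions,
\begin{equation}\label{der}
\begin{gathered}
\omega=O(\nu),\quad \omega'=O(\nu^2),\quad \omega''=O(\nu^3),\quad k'=-\omega k,\\
|q|^{\pm1}\le K\asymp|q+q^{-1}|,\qquad q'/q=\omega\sigma,\qquad \sigma:=\frac{k}{q+q^{-1}}=O(1).
\end{gathered}
\end{equation}

\begin{prop}\label{exist}
Let $u_*=-2k\omega$. If $R$ is large and $\eps$ is small, then \eqref{u} has solutions $u^+,u^0,u^-$, holomorphic in $\D_+,\D_0,\D_-$ respectively, with
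\begin{equation}\label{bound}
|u-u_*|\le C\eta^2,\qquad |(u-u_*)'|\le C|q|\eta^2 .
\end{equation}
The constant $C$ does not depend on $R$.
\end{prop}

\begin{proof}
Put $u=u_*+w$ and
\[
\mathcal L=(\partial_z-q^{-1})(\partial_z+q)=\partial_z^2-k\partial_z-1+q'.
\]
Equation \eqref{u} becomes
\begin{equation}\label{w}
\mathcal Lw=-E+(q'-b+u_*)w-5\omega w'+\tfrac12w^2,
\end{equation}
where
\[
E=u_*''+(5\omega-k)u_*'+(b-u_*)+bu_*-\tfrac12u_*^2 .
\]
Since $b-u_*=2\omega'+6\omega^2$, the estimates \eqref{der} give $E=O(\eta^2)$. They also give $q'-b+u_*=O(\eta)$ and $\omega q=O(\eta)$.

For holomorphic $h$ with $|h|\le\eta^2$, define
\[
v(z)=-\int_z^{+\infty}e^{-\int_z^{z_1}q^{-1}}h(z_1)\,dz_1,\qquad
w(z)=\int_{-\infty}^ze^{-\int_{z_1}^zq}\,v(z_1)\,dz_1,
\]
with integration along admissible curves. By \eqref{der}, the logarithmic derivatives of $\eta$ and $|q|$ are $O(\nu)$, and $\nu\le\eta|q|^{\pm1}$. For large $R$ they are therefore less than a small fraction of the decay rates in \eqref{prog}. It follows that $|v|\le C|q|\eta^2$, and then that $|w|\le C\eta^2$.

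Neighbouring admissible curves stay a bounded distance apart, and the integrands decay exponentially. By Cauchy's theorem $v$ and $w$ are holomorphic, with $v'-v/q=h$ and $w'+qw=v$. Thus $\mathcal Lw=h$ and $|w'|\le C|q|\eta^2$.

With this right inverse of $\mathcal L$, equation \eqref{w} is a contraction on a ball of fixed radius in the norm $\sup\eta^{-2}(|w|+|w'/q|)$. Its Lipschitz constant is $O(1/R)$.
\end{proof}

Fix $\eps$. By \eqref{bound}, the three solutions correspond to solutions of \eqref{F} which are $1+O(t^{-2})$ as $t\to\infty$. The domain $\D_\pm$ contains the far part of a sector around $\arg t=\pm\pi/2$. By Proposition~\ref{fixed}, $u^\pm$ corresponds to $F^\pm$. Let $F^0$ correspond to $u^0$.

All three functions are defined in the far right part of $\D_0$, where $\arg t\to-\arg\eps$. By \eqref{lin}, there
\begin{equation}\label{split}
\begin{gathered}
F^+-F^0=(iS_++o(1))\,t^{\beta-1/2}e^{-t},\qquad F^0-F^-=(iS_-+o(1))\,t^{\beta-1/2}e^{-t},\\
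S=S_++S_- .
\end{gathered}
\end{equation}
The construction commutes with conjugation, so
\begin{equation}\label{conj}
S_-(\eps,\beta)=\overline{S_+(\bar\eps,\bar\beta)} .
\end{equation}
It remains to evaluate $S_+$, which we do on the ray $L$. We write $\bar u=\frac12(u^++u^0)$ for the mean of the two solutions there.

\subsection{Asymptotics of the multiplier for large $\alpha$}

\begin{theorem}\label{thA}
As $\xi\to\infty$ with $|\arg\xi|\le\pi/4$, uniformly for $\beta$ in compact sets,
\begin{equation}\label{SA}
S(-4\xi^4,\beta)=2\sqrt{\frac6\pi}\,(4\xi)^{-\beta}e^{\pi\xi}
\Bigl\{\cos\pi\bigl(\xi-\tfrac\beta4\bigr)+O\bigl(|\xi|^{-4/5}e^{\pi|\Im\xi|}\bigr)\Bigr\}.
\end{equation}
\end{theorem}

\begin{proof}
We are in regime (A). Let $\zeta=(\varphi-\varphi_+)/\eps$ and $A=5\omega-k$. Here $|k|\le C\nu$, so \eqref{bound} gives $|u|+|u'|\le C|\zeta|^{-2}$ for $|\eps\zeta|\le1$ and on all of $L$. On the same sets, by \eqref{local},
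\begin{equation}\label{coefA}
\zeta A-1,\quad \zeta^2A'+1,\quad \zeta^2b+\tfrac4{25}\quad\text{are all}\quad O(|\eps\zeta|^{4/5}).
\end{equation}
On the part of $L$ with $|\eps\zeta|\ge1$, this follows from \eqref{der} and $\nu\asymp1/|\zeta|$.

\emph{Comparison with $P_1$.} We claim that on $L$
\begin{equation}\label{comp}
|u^+-u_I^+(\zeta)|+|u^0-u_I^-(\zeta)|\le C|\eps|^{4/5}|\zeta|^{-6/5}.
\end{equation}
For $|\eps\zeta|\ge\frac14$ this is clear, since all four functions are $O(\zeta^{-2})$.

For a point of $L$ with $|\eps\zeta|<\frac14$, take the arc $|\Re(\varphi-\varphi_+)|\le\frac12$ of the admissible curve through it in $\D_+$. On this arc $|\zeta|\ge R/2$ and $-\frac\pi3-\delta\le\arg\zeta\le\frac{4\pi}3$. So $u_I^+$ is defined there and is $O(\zeta^{-2})$, together with its derivative. By \eqref{P1}, \eqref{u} and \eqref{coefA}, the difference $d=u^+-u_I^+$ satisfies
\[
|d''-d|\le C|\zeta|^{-1}(|d|+|d'|)+C|\eps|^{4/5}|\zeta|^{-6/5}.
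\]
At the ends of the arc, $|d|+|d'|\le C|\eps|^2\asymp|\eps|^{4/5}|\zeta|^{-6/5}$. We have $(\partial_z\mp1)(d'\pm d)=d''-d$. Integrate the equation for $d'+d$ from the right end, and that for $d'-d$ from the left end. Since $\Re dz\ge c|dz|$, the quantity $N=\sup|\zeta|^{6/5}(|d|+|d'|)$ over the arc obeys
\[
N\le CN/R+C|\eps|^{4/5}.
\]
For large $R$ this gives the bound for $u^+$. The argument for $u^0$ is the same, with $-\frac{4\pi}3\le\arg\zeta\le\frac\pi3+\delta$. This proves \eqref{comp}, and we now fix $R$.

\emph{Transport along $L$.} The function
\[
Y=g^{5/2}(\tau/\tau_0)^{-\gamma/2}(u^+-u^0)
\]
satisfies $Y''=(1+Q)Y$ with $Q=\bar u-b+\frac12A'+\frac14A^2$. Likewise $Y_I=\zeta^{1/2}(u_I^+-u_I^-)$ satisfies $Y_I''=(1+Q_I)Y_I$, where $Q_I$ is formed in the same way from \eqref{P1}. Both potentials are $O(\zeta^{-2})$. By \eqref{coefA} and \eqref{comp},
\[
\int_L|Q-Q_I|\,|d\zeta|=O(|\eps|^{4/5}).
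\]

The decaying solution $e^{-\zeta}J$ of the first equation is determined by
\[
J(\zeta)=1+\frac12\int_\zeta^\infty\bigl(1-e^{2(\zeta-\zeta_1)}\bigr)Q(\zeta_1)J(\zeta_1)\,d\zeta_1,
\]
and similarly $e^{-\zeta}J_I$ for the second. The kernel is bounded on $L$, so $J-J_I=O(|\eps|^{4/5})$. Since $Y$ grows at most like a power, $Y=C_Ae^{-\zeta}J$ for some constant $C_A$. By \eqref{Sdef} and \eqref{Kapaev},
\[
Y_I=i\sqrt{6/(5\pi)}\,e^{-\zeta}J_I .
\]

Evaluate at a point of $L$ where $|\zeta|$ is a fixed number so large that $|J_I|\ge\frac12$. By \eqref{local}, there $g^{5/2}=i(5\eps\zeta)^{1/2}(1+O(|\eps|^{4/5}))$ and $\tau/\tau_0=1+O(|\eps|^{4/5})$. Then \eqref{comp} yields
\[
C_A=-\sqrt{6\eps/\pi}\,\bigl(1+O(|\eps|^{4/5})\bigr).
\]

\emph{The limit $t\to\infty$.} For fixed $\eps$ we have $\zeta=t-\varphi_+/\eps+o(1)$ and
\[
F^+-F^0=\tau^{-2}g^2(u^+-u^0)=(C_A+o(1))\,\tau^{-5/2}(\tau/\tau_0)^{\beta+2}e^{-\zeta}.
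\]
Since $\tau_0^{-2}=-i$, comparison with \eqref{split} gives
\[
S_+=\sqrt{6/\pi}\;\eps^\beta e^{-i\pi\beta/4}\,e^{\pi(1+i)/(4\eps)}\bigl(1+O(|\eps|^{4/5})\bigr).
\]
For $\alpha=-4\xi^4$ we have $1/\eps=4\xi+O(\xi^{-3})$. Adding $S_-$ from \eqref{conj}, we obtain \eqref{SA}.
\end{proof}

\begin{cor}\label{zerosA}
For each $\beta$, the entire function $\alpha\mapsto S(\alpha,\beta)$ has order $1/4$ and type $\pi$. Apart from finitely many, its zeros are simple and form a sequence
\[
\alpha_j=-4\Bigl(j+\frac12+\frac\beta4+O(j^{-4/5})\Bigr)^4,\qquad j\to\infty,
\]
with one zero for each large integer $j$. If $\beta$ is real, these zeros are real and negative.
\end{cor}

\begin{proof}
The sector $|\arg\xi|\le\pi/4$ covers the $\alpha$-plane. The maximum of $\Re\xi+|\Im\xi|$ for given $|\xi|$ is $\sqrt2|\xi|=|\alpha|^{1/4}$, which gives the order and the type. Outside the discs $|\xi-\frac\beta4-j-\frac12|<\frac14$, the cosine in \eqref{SA} has modulus at least $ce^{\pi|\Im\xi|}$, so there are no large zeros there. By Rouch\'e's theorem each distant disc contains exactly one zero, at distance $O(j^{-4/5})$ from its centre. For real $\beta$ the disc and the zero set are symmetric under conjugation, so this zero is real.
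\end{proof}

\subsection{Asymptotics of the multiplier as $\mu\to-4$}

In regime (B) the term $-ku'$ in \eqref{u} dominates $u''$ near $\varphi_+$. This changes both the local model and the exponent.

\begin{theorem}\label{thB}
Formula \eqref{mainB} holds as $m\to0$, uniformly for $\Re m>0$ and $|\Im(1/m)|\le1$.
\end{theorem}

\begin{proof}
We now put $\zeta=\eps^{-1}\int_{\varphi_+}^\varphi q\,d\varphi$.

\emph{Transport along $L$.} By \eqref{V}, the function $\Delta=g^2(u^+-u^0)$ satisfies
\begin{equation}\label{Delta}
\Delta''+(\omega-k)\Delta'=(1+\bar u)\Delta .
\end{equation}
Let
\[
\Delta_0=q^2g^{-1/2}(q+q^{-1})^{-1/2}e^{-\zeta}.
\]
By \eqref{der}, $\Delta_0'/\Delta_0=-q+\rho_0$ with $\rho_0=\omega(2\sigma-\frac12+\frac12\sigma^2)$. We have $\rho_0=O(\nu)$ and $\rho_0'=O(\nu^2)$. From $q/(q+q^{-1})=(1-\sigma)/2$ we get
\[
(q+q^{-1})\rho_0=-(q'+\omega q+u_*).
\]
Hence a function with logarithmic derivative $-q+\rho_0+\rho$ solves \eqref{Delta} if and only if
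\[
\rho'-(q+q^{-1})\rho=(\bar u-u_*)-\rho_0'-\omega\rho_0-\rho_0^2-(\omega+2\rho_0)\rho-\rho^2 .
\]
The terms on the right which are free of $\rho$ are $O(\eta^2)$ by \eqref{bound}. On $L$ we have $\Re((q+q^{-1})dz)\ge cK|dz|$, by Lemma~\ref{angle}. Integration from $+\infty$ and contraction, as in Proposition~\ref{exist}, give a solution $\rho=O(\eta^2/K)$.

With $\ell=\varphi-\varphi_+$, we have $\nu\asymp|\eps|/\ell$ and $K\asymp1+\ell^{-1/5}$ on $L$. Therefore $\int_z^\infty|\rho|\,|dz|=O(\eta(z))$, and \eqref{Delta} has a solution $\Delta_0(1+O(\eta))$. For fixed $\eps$ every independent solution grows exponentially, whereas $\Delta$ does not. Thus, for some constant $C_B$,
\begin{equation}\label{CB}
u^+-u^0=C_B\,g^{-2}\Delta_0\,(1+O(\eta))\quad\text{on }L.
\end{equation}

\emph{The local model.} Near $\varphi_+$, \eqref{local} gives
\[
q=\frac g\kappa(1+O(g^2)),\qquad \eps\zeta=-\frac{g^6}{6\kappa}(1+O(g^2)),\qquad \eta\asymp\frac1{|\zeta|},
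\]
and $\arg\zeta=\frac65\arg(\varphi-\varphi_+)+\frac\pi5+o(1)$. For a sufficiently large constant $R'$, consider the sectors
\[
\tfrac\pi5-\tfrac\delta2<\arg\zeta<\tfrac{3\pi}4\quad\text{and}\quad-\tfrac{3\pi}4<\arg\zeta<\tfrac\pi5+\tfrac\delta2,\qquad |\zeta|>R'.
\]
Their compact subsets lie in $\D_+$ and $\D_0$ respectively for small $m$, and there $|u|\le C/|\zeta|$.

In the variable $\zeta$, equation \eqref{u} reads
\[
q^2u_{\zeta\zeta}+(q'+5\omega q-kq)u_\zeta+b(1+u)=u+\tfrac12u^2 .
\]
On compact sets $q$ and $\nu$ are $O(|\eps|^{1/6})$, while $kq\to1$ and $b\to-1/(3\zeta)$. By Montel's theorem, $1+u^+$ and $1+u^0$ have locally uniform subsequential limits $U^+$ and $U^-$. These are $1+O(1/\zeta)$ and solve
\[
U_\zeta+\frac U{3\zeta}+\frac12(U^2-1)=0 .
\]

Put $U=2\psi_\zeta/\psi$. Then $\psi_{\zeta\zeta}+\psi_\zeta/(3\zeta)=\psi/4$, so $\zeta^{-1/3}\psi$ is a modified Bessel function of order $1/3$ and argument $\zeta/2$. The bound on $U^\pm$ forces $\psi^\pm$ to decay on the ray $\arg\zeta=\pm2\pi/3$. So, up to constant factors,
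\[
\zeta^{-1/3}\psi^\pm=K_{1/3}(e^{\mp i\pi}\zeta/2)=e^{\pm i\pi/3}K_{1/3}(\zeta/2)\pm i\pi I_{1/3}(\zeta/2).
\]
The limits are thus unique, and the whole family converges. The Wronskian of $K_{1/3}(X)$ and $I_{1/3}(X)$ is $1/X$, and $I_{1/3}(X)=(2\pi X)^{-1/2}e^X(1+O(1/X))$. Hence
\[
U^+-U^-=2i\,e^{-\zeta}\bigl(1+O(1/\zeta)\bigr),\qquad|\arg\zeta|\le\tfrac\pi3 .
\]

Take the point of $L$ with $|\zeta|=M$, where $M$ is large and fixed. There $g^{-2}\Delta_0e^\zeta\to\kappa^{-5/2}$ as $m\to0$. So \eqref{CB} gives
\[
\limsup_{m\to0}|C_B-2i\kappa^{5/2}|\le C/M .
\]
Since $M$ is arbitrary, $C_B\to2i\kappa^{5/2}$.

\emph{The exponent.} Put $p=\sqrt6\,qg$. Then $p(p+5)=6g^2$, and therefore
\[
36\tau^4=(p-1)(p+2)(p+3)(p+6).
\]
We have $m\zeta=\int p\,d\log\tau^4$, and $p=0$ at $\varphi_+$. Integration gives
\[
m\zeta=4p+\log(1-p)-2\log\Bigl(1+\frac p2\Bigr)-3\log\Bigl(1+\frac p3\Bigr)-6\log\Bigl(1+\frac p6\Bigr).
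\]
On $L$ we have $0<\arg\tau<\pi/4$, so $\Im g^2>0$ and $p$ is never real. Near $\varphi_+$, $\arg p$ is close to $2\pi/5$. Hence $\Im p>0$ on $L$, and $\log(1-p)=\log(p-1)-i\pi$ with principal branches.

For fixed $m$ and $t\to\infty$, we have $mt/4=\sqrt6\,\tau=p+\frac52+O(1/p)$. It follows that
\[
m\zeta=mt-10-i\pi-10\log(mt/4)+\log(2^83^9)+o(1).
\]
Moreover,
\[
F^+-F^0=\tau^{-2}\Delta=(C_B+o(1))\,2^{-1/2}\tau^{-5/2}e^{-\zeta},\qquad \frac\kappa\tau=\frac{20}{mt}.
\]
Since $\beta-\frac12=\frac{10}m-\frac52$, comparison with \eqref{split} gives
\[
S_+=25\sqrt{10}\,\Bigl(\frac m4\Bigr)^{\frac{10}m-\frac52}\Bigl(\frac{e^{10}}{2^83^9}\Bigr)^{\frac1m}e^{i\pi/m}\,(1+o(1)).
\]
Adding $S_-$ from \eqref{conj}, we obtain \eqref{mainB}.
\end{proof}

\begin{cor}\label{zerosB}
For every large integer $j$, the multiplier $s(\mu)$ has exactly one zero $\mu_j$ with $j\le1/(\mu+4)\le j+1$. This zero is simple, and
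\[
\mu_j=-4+\frac1{j+\frac12+o(1)} .
\]
\end{cor}

\begin{proof}
Divide $s$ by the non-vanishing prefactor in \eqref{mainB}. Apply Rouch\'e's theorem in the variable $1/m$ on the rectangle $j\le\Re(1/m)\le j+1$, $|\Im(1/m)|\le1$. The unique zero is real by conjugation symmetry, and \eqref{mainB} locates it.
\end{proof}

\section{Growth and sign of the coefficients}\label{sec3}

We pass from the jump to the coefficients by the contour integral used for $P_1$ in \cite[Section~3]{Kap}. Let $\hat F$ equal $F^+$ in the upper half-plane and $F^-$ in the lower one, for $|t|\ge T_0$ with $T_0$ large. It has the expansion \eqref{rec} uniformly in $\arg t$, so
\[
\lim_{T\to\infty}\oint_{|t|=T}t^{2n-1}\hat F\,dt=-4\pi i\,4^nf_n .
\]
Shrink the circle to $|t|=T_0$. Since $\hat F$ is even, the two real rays contribute equally, and the limit equals
\[
-2\int_{T_0}^\infty t^{2n-1}(F^+-F^-)\,dt+O(T_0^{2n}).
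\]
By \eqref{Sdef}, locally uniformly in $(\alpha,\beta)$,
\begin{equation}\label{late}
f_n=\frac{\Gamma(2n+\beta-\frac12)}{2\pi\,4^n}\bigl(S(\alpha,\beta)+O(1/n)\bigr).
\end{equation}
By Stirling's formula, the limit \eqref{Pdef} exists and
\begin{equation}\label{PS}
P(\alpha,\beta)=2^{\beta-5/2}\pi^{-3/2}S(\alpha,\beta).
\end{equation}
For equation \eqref{PP}, formula \eqref{late} becomes
\[
a_n=-\frac1\pi\Bigl(\frac{m^2}{32\sqrt6}\Bigr)^n\Gamma\Bigl(2n+\frac{10}m-\frac52\Bigr)\bigl(s(\mu)+O(1/n)\bigr).
\]
At $\mu=1$, where $s=\sqrt{6/(5\pi)}$, this is the coefficient asymptotics of \cite{Kap}.

If $S\ne0$, the series \eqref{rec} diverges by \eqref{late}. If $S=0$, then $F^+=F^-$, so $\hat F$ is single-valued and bounded near infinity and the series converges. Thus \emph{the formal solution converges if and only if the multiplier vanishes}.

\begin{cor}\label{corP}
Formula \eqref{mainA} holds uniformly for $\beta$ in compact sets, and Corollary~\ref{zerosA} applies to $P$. In closed subsectors of $|\arg\alpha|<\pi$,
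\[
P(\alpha,\beta)=\frac{\sqrt3}{4\pi^2}(4\alpha)^{-\beta/4}\exp\bigl(\pi\alpha^{1/4}\bigr)\bigl(1+O(|\alpha|^{-1/5})\bigr).
\]
\end{cor}

\begin{proof}
Combine \eqref{SA} and \eqref{PS}. For the last formula take $\xi=e^{\mp i\pi/4}(\alpha/4)^{1/4}$ when $\pm\Im\alpha\ge0$, and keep the dominant exponential in the cosine.
\end{proof}

For moderate exponents the recurrence itself decides the sign of the multiplier.

\begin{theorem}\label{thC}
For $\mu\ge-3$, the multiplier $s(\mu)$ has the sign of $\mu(\mu-2)(\mu-8)$. Hence in this range the formal solution of \eqref{PP} converges exactly when $\mu\in\{0,2,8\}$. It also converges at the infinitely many exponents $\mu_j\in(-4,-3)$ of Corollary~\ref{zerosB}.
\end{theorem}

\begin{proof}
We have $\beta>-2$. If $\alpha=0$, all $f_n$ vanish. Otherwise put
\[
p_n=\frac{\Gamma(\beta+2)f_n}{\alpha\,\Gamma(n)\Gamma(n+\beta)} .
\]
Then $p_2=1$ and
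\[
p_{n+1}=p_n+\alpha\sum_{\substack{j+l=n+1\\ j,l\ge2}}B(j,l)E_{jl}\,p_jp_l,\qquad
E_{jl}=\frac{\Gamma(j+\beta)\Gamma(l+\beta)}{\Gamma(\beta+2)\Gamma(j+l+\beta)},
\]
where $B$ is Euler's beta function. If $\alpha>0$, then $p_n\ge1$ and $P>0$.

The positive numbers $E_{jl}$ decrease in each index, and
\[
E_{22}=\frac1{(\beta+2)(\beta+3)},\qquad E_{23}=\frac{\beta+2}{\beta+4}E_{22}.
\]
Euler's integral gives $\sum_{j,l\ge2}B(j,l)=1$, and $B(2,2)=\frac16$. Therefore
\[
\sum_{j,l\ge2}B(j,l)E_{jl}\le\tfrac16E_{22}+\tfrac56E_{23}=\frac{3\beta+7}{3(\beta+2)(\beta+3)(\beta+4)}=:\Lambda .
\]
If $\alpha<0$ and $|\alpha|\Lambda<1$, induction gives $1-|\alpha|\Lambda\le p_n\le1$, and so $P<0$.

On the curve \eqref{sub} with $m\ge1$, the parameter $\alpha$ is negative for $m\in[1,4)\cup(6,12)$, and
\[
|\alpha|\Lambda=\frac{|(m-4)(m-6)(m-12)|}{240}\cdot\frac{m+2}{m^2(m+5)}\cdot\frac{m+30}{m+10}.
\]
On $[1,4)$ each of the three factors decreases, and the value at $m=1$ is $31/32$. On $(6,12)$ we have $|(m-6)(m-12)|\le9$ and $(m-4)/m^2\le1/16$, so $|\alpha|\Lambda<27/3840$. Thus $s(\mu)$ has the sign of $\alpha$ for all $\mu\ge-3$. The statements on convergence follow from the criterion above.
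\end{proof}

\begin{remark}
At $\mu=0,2,8$ the series terminates, because $\alpha=0$. It cannot terminate if $\alpha\ne0$, since the term of $F^2$ of highest degree in $1/t$ would then be unmatched in \eqref{F}. So the zeros $\alpha_j$ and $\mu_j$ give convergent series with infinitely many non-zero terms.
\end{remark}

\begin{remark}
We have not made the constants in Section~\ref{sec2} explicit. In particular, we do not decide whether the finitely many zeros of $P(\cdot,0)$ not covered by Corollary~\ref{zerosA} are all real. Nor do we locate the finitely many zeros of $s$ in $(-4,-3)$ which may precede the asymptotic sequence.
\end{remark}

\end{document}
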